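# A short proof of global existence for the vicinal surface equation $u_t=-u^2(u^3)_{hhhh}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Liu and Lu proved that the periodic equation $u_t=-u^2(u^3)_{hhhh}$ has a global weak solution that is positive almost everywhere and satisfies two energy inequalities. We give a short, elementary proof of their full theorem. Replacing derivatives in $h$ by differences gives a system of ordinary differential equations that obeys the conservation law and both energy identities exactly. One passage to the limit finishes the proof. As by-products, the whole approximating sequence converges, and we identify the long-time limit of the solution, with a rate.

## 1. The theorem and earlier work

Let $\mathbb T=\mathbb R/\mathbb Z$. We write $\int$ for the integral over $\mathbb T$ and $\|\cdot\|$ for the norm of $L^2(\mathbb T)$. The equation

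$$u_t=-u^2(u^3)_{hhhh},\qquad u(0)=u_0, \tag{1}$$

describes the slope $u$ of a monotone crystal surface, as a function of the height $h$, in the attachment-detachment-limited regime. Its two energies are

$$F(u)=\tfrac12\|u\|^2,\qquad E(u)=\tfrac16\|(u^3)_{hh}\|^2 .$$

Put $Q_T=(0,T)\times\mathbb T$ and $P_T=\{(t,h)\in Q_T: u(t,h)>0\}$.

**Definition** ([GLL, Definition 1]). A function $u\ge0$ with $u(0)=u_0$ is a *weak solution* of (1) on $[0,T]$ if the following four conditions hold.

- **(W1)** $u^3\in L^\infty(0,T;H^2(\mathbb T))\cap C([0,T];H^1(\mathbb T))$, $u_t\in L^2(Q_T)$, and $u^2(u^3)_{hhhh}\in L^2(P_T)$. The fourth derivative is taken in distributions on the open set $P_T$.
- **(W2)** $\iint_{Q_T}\phi\,u_t+\iint_{P_T}\phi\,u^2(u^3)_{hhhh}=0$ for all $\phi\in C^\infty([0,T]\times\mathbb T)$.
- **(W3)** $E(u(T))+\iint_{P_T}\big(u^2(u^3)_{hhhh}\big)^2\le E(u_0)$.
- **(W4)** $F(u(T))+6\int_0^TE(u(t))\,dt\le F(u_0)$.

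**Theorem 1.** *Let $u_0\ge0$, $u_0^3\in H^2(\mathbb T)$ and $m_0:=\int 1/u_0<\infty$. There is a continuous function $u\ge0$ on $[0,\infty)\times\mathbb T$ that is a weak solution of (1) on $[0,T]$ for every $T>0$. It satisfies $\int 1/u(t)\le m_0$ for every $t\ge0$. In particular, $u>0$ almost everywhere.*

This contains the main theorem of Gao, Liu and Lu [GLL, Theorem 2.1], with the same hypotheses and the same notion of solution.

### Earlier proofs

I know of three approaches to existence for large data.

1. **Gao, Liu and Lu [GLL]** follow Bernis and Friedman [BF] and replace the factor $u^2$ by $u^4/(\varepsilon+u^2)$. The new equation is still degenerate. They solve it by a further mollification and a continuation argument, in which a pointwise lower bound is first assumed and then improved. The energy $F$ and the conserved quantity both need correction terms. To remove $\varepsilon$, they estimate the regions $\{u\le\delta\}$ and $\{u>\delta\}$ separately and then let $\delta\to0$.
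2. **Liu and Xu [LX]** treat a boundary value problem in any dimension. They use implicit time steps, an exponential substitution and an added regularizing term. Each step is a nonlinear elliptic system, solved with the Leray–Schauder theorem and elliptic estimates.
3. **Gao, Liu, X. Y. Lu and Xu [GLLX]** apply maximal monotone operator theory to an equation for a second primitive of $1/u$. They must prove lower semicontinuity of a functional on measures and identify its subdifferential. Their notion of solution differs from (W1)–(W4).

More regular solutions are known for data near a constant [GM], and for the modified equation $u_t=-u^2(u^3+\alpha u)_{hhhh}$ with $\alpha>0$ [GJLW].

### What is new

The main contribution is the proof in Section 2. It has one approximation parameter and solves no auxiliary partial differential equation, either parabolic or elliptic. It leaves the nonlinearity unchanged and needs no separate estimate near $\{u=0\}$. Its tools are local existence for ODEs, the Arzelà–Ascoli theorem, weak compactness in $L^2$, Fatou's lemma and the Sobolev embeddings on the circle.

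The approximating ODE is not new. It is the step-flow model from which (1) was formally derived. Al Hajj Shehadeh, Kohn and Weare [AKW] studied it, proved that steps do not collide, and introduced the energy $E$. The formal continuum versions of the three identities below appear in [GLL]. Structure-preserving discretization is also a familiar idea for thin-film equations [GR, ZB].

Global convergence of the step-flow model to (1) is left as a problem in [GLL]. Our proof gives it along a subsequence, for averaged initial data. Section 3, which Theorem 1 does not use, extends this to the whole sequence and determines the long-time limit.

## 2. Proof of Theorem 1

### Notation

Let $N\ge1$ and $a=1/N$. A *step function* is a function on $\mathbb T$ that is constant on each of the $N$ cells $[ia,(i+1)a)$. For $f\in L^2(\mathbb T)$, define

$$\Delta f(h)=\frac{f(h+a)-2f(h)+f(h-a)}{a^2},\qquad Kf(h)=\int_{-1}^1(1-|s|)\,f(h+as)\,ds .$$

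The operator $\Delta$ is symmetric on $L^2$, annihilates constants and preserves step functions. The operator $K$ is an average of translations, so $\|Kf\|\le\|f\|$. Integration by parts for smooth $f$, followed by density, gives

$$\Delta f=K(f'')\quad(f\in H^2),\qquad \Delta f=(Kf)''\quad(f\in L^2). \tag{2}$$

Let $f$ be a step function with values $f_i$, $i\in\mathbb Z/N\mathbb Z$. The quotients $d_i=(f_{i+1}-f_i)/a$ sum to zero, so

$$|d_i|\le\max_j d_j-\min_j d_j\le\sum_j|d_j-d_{j-1}|=\int|\Delta f|\le\|\Delta f\|.$$

Thus neighbouring values of $f$ differ by at most $a\|\Delta f\|$. It follows that

$$\max f-\min f\le\|\Delta f\|,\qquad \|Kf-f\|_\infty\le a\|\Delta f\|. \tag{3}$$

### Step 1. The ODE

Put $w_0=u_0^3$ and $L=\|w_0''\|$. We look for positive step functions $U(t)=U_N(t)$ such that

$$U_t=-U^2\Delta^2W,\qquad W:=U^3 . \tag{4}$$

This is a polynomial ODE in $(0,\infty)^N$.

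On each cell, let $W(0)$ be the average of $w_0$ over that cell. These averages are positive because $w_0>0$ almost everywhere. Moreover,

$$W(0)\to w_0\ \text{ uniformly as }N\to\infty,\qquad \int\frac1{U(0)}\le m_0,\qquad \|\Delta W(0)\|\le L. \tag{5}$$

The first statement holds because $w_0$ is continuous. The second is Jensen's inequality for $s\mapsto s^{-1/3}$ on each cell. For the third, cell averaging is an $L^2$ contraction that commutes with $\Delta$, and $\|\Delta w_0\|\le L$ by (2).

As long as the solution exists in $(0,\infty)^N$, the symmetry of $\Delta$ gives

$$\frac{d}{dt}\int\frac1U=\int\Delta^2W=0, \tag{6}$$

$$\frac{d}{dt}\,\frac12\|U\|^2=-\int W\,\Delta^2W=-\|\Delta W\|^2, \tag{7}$$

$$\frac{d}{dt}\,\frac16\|\Delta W\|^2=\int U^2U_t\,\Delta^2W=-\|U_t\|^2. \tag{8}$$

Each cell has length $a$, so (5) and (6) give $U\ge a/m_0$. By (5) and (8), $\|\Delta W\|\le L$. By (7),

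$$\min W\le\|U\|^3\le\|U(0)\|^3\le\max w_0 .$$

Hence (3) gives $U\le M:=(\max w_0+L)^{1/3}$. The solution therefore stays in a compact subset of $(0,\infty)^N$ and exists for all $t\ge0$. Integrating (8) as well, we have the following bounds, independent of $N$:

$$0<U\le M,\qquad \int\frac1{U}\le m_0,\qquad\|\Delta W\|\le L,\qquad \int_0^\infty\|U_t\|^2\,dt\le \frac{L^2}6 . \tag{9}$$

### Step 2. Compactness

Let $Z=KW$. Then $0\le Z\le M^3$, and $Z_{hh}=\Delta W$ by (2). So all the functions $Z(t)$ lie in a fixed bounded subset of $H^2$, which is relatively compact in $H^1$.

Also $\|Z_t\|\le\|W_t\|\le3M^2\|U_t\|$. By (9) and the Cauchy–Schwarz inequality,

$$\|Z(t)-Z(s)\|\le 2M^2L\,|t-s|^{1/2}.$$

Apply $\|f'\|^2=-\int ff''\le\|f\|\,\|f''\|$ to $f=Z(t)-Z(s)$, for which $\|f''\|\le 2L$. This shows that the maps $Z:[0,\infty)\to H^1$ are equicontinuous.

By the Arzelà–Ascoli theorem, along a subsequence $N\to\infty$ we have $Z\to w$ in $C([0,T];H^1)$ for every $T$. In particular, $Z\to w$ uniformly on $[0,T]\times\mathbb T$. Since $|Z-W|\le aL$ by (3), we get $w\ge0$ and

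$$W\to w,\qquad U\to u:=w^{1/3}\qquad\text{uniformly on }[0,T]\times\mathbb T. \tag{10}$$

The function $u$ is continuous, and $u(0)=u_0$ by (5).

A bounded sequence in $L^2$ that converges in distributions also converges weakly in $L^2$. So (9) gives

$$U_t\rightharpoonup u_t\ \text{ in }L^2(Q_T),\qquad \Delta W(t)=Z_{hh}(t)\rightharpoonup w_{hh}(t)\ \text{ in }L^2(\mathbb T)\text{ for every }t. \tag{11}$$

In particular, $u_t\in L^2(Q_T)$ and $u^3=w\in L^\infty(0,T;H^2)\cap C([0,T];H^1)$.

### Step 3. The limit is a weak solution

*Positivity.* By (9), (10) and Fatou's lemma, $\int1/u(t)\le m_0$ for every $t$. Hence $Q_T\setminus P_T$ has measure zero.

*The equation.* Let $\psi\in C_c^\infty(P_T)$. Multiply (4) by $\psi/U^2$ and integrate:

$$\iint_{Q_T}\frac{\psi}{U^2}\,U_t=-\iint_{Q_T}W\,\Delta^2\psi .$$

On the support of $\psi$ the function $u$ has a positive minimum, so $\psi/U^2\to\psi/u^2$ uniformly there. By (2), $\Delta^2\psi=K^2\psi_{hhhh}\to\psi_{hhhh}$ uniformly. Thus (10) and (11) give

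$$\iint_{P_T}\frac{\psi}{u^2}\,u_t=-\iint_{P_T}w\,\psi_{hhhh}.$$

This says that, on $P_T$, the distribution $w_{hhhh}$ is the function $-u_t/u^2\in L^2_{\rm loc}(P_T)$. Therefore

$$u^2(u^3)_{hhhh}=-u_t\quad\text{a.e. in }P_T. \tag{12}$$

Since $u_t\in L^2(Q_T)$, this completes (W1). Since $P_T$ has full measure, it also gives (W2).

*The energy inequalities.* Integrate (8) and (7) over $[0,T]$, and use (5):

$$\tfrac16\|\Delta W(T)\|^2+\iint_{Q_T}U_t^2\le E(u_0),\qquad F(U(T))+\int_0^T\|\Delta W\|^2\,dt=F(U(0)).$$

The two $F$ terms converge by (10). For the other terms, use (11), weak lower semicontinuity of the norm, and Fatou's lemma in $t$. We obtain

$$E(u(T))+\iint_{Q_T}u_t^2\le E(u_0),\qquad F(u(T))+6\int_0^TE(u(t))\,dt\le F(u_0).$$

By (12), the first inequality is (W3). The second is (W4). This proves Theorem 1. $\qquad\blacksquare$

## 3. Two by-products

Gao, Liu and Lu also show that their solution tends to a constant as $t\to\infty$. They note that the constant should be $1/m_0$, but do not prove this [GLL, Section 3]. For the solution constructed above, it follows from the exact conservation law (6).

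**Theorem 2.** *Under the hypotheses of Theorem 1, let $U_N$ and $u$ be as in Section 2.*

**(a)** *For every $t>0$,*

$$\|u(t)^3-m_0^{-3}\|_\infty\le\sqrt{F(u_0)/t},\qquad \|(u^3)_{hh}(t)\|\le\sqrt{F(u_0)/t}.$$

*For $t>m_0^6F(u_0)$, the function $u(t)$ is strictly positive and $\int1/u(t)=m_0$.*

**(b)** *The whole sequence $U_N$ converges to $u$, uniformly on $[0,T]\times\mathbb T$ for every $T$.*

**Proof.** Put $m_N=\int1/U_N(0)$. By (5) and Fatou's lemma, $m_N\to m_0$. Since $1/U_N(0)\to1/u_0$ almost everywhere, Scheffé's lemma shows that this convergence also holds in $L^1$.

**(a)** By (6), the mean of $1/U(t)$ is $m_N$. So $m_N^{-3}$ lies between $\min W(t)$ and $\max W(t)$. By (8), $\|\Delta W\|$ is nonincreasing. Hence (3) and (7) give

$$\|W(t)-m_N^{-3}\|_\infty^2\le\|\Delta W(t)\|^2\le\frac1t\int_0^t\|\Delta W\|^2\,ds\le\frac{F(U(0))}{t}.$$

Letting $N\to\infty$ proves both estimates. If $t>m_0^6F(u_0)$, the first estimate gives $\min u(t)>0$. Then $1/U(t)\to1/u(t)$ uniformly, and so $\int1/u(t)=\lim m_N=m_0$.

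**(b)** Steps 2 and 3 apply to any subsequence of $(U_N)$. It therefore suffices to show that any two limits $u=w^{1/3}$ and $\tilde u=\tilde w^{1/3}$ obtained in this way coincide. We use the monotonicity that underlies [LX, GLLX].

Fix $t$ and put $\phi=w(t)-\tilde w(t)\in H^2$. Since $(1/U)_t=\Delta^2W$,

$$\int\frac{\phi}{U(0)}+\int_0^t\!\!\int\Delta W(s)\,\Delta\phi\,dh\,ds=\int\frac{w(t)}{U(t)}-\int\frac{\tilde w(t)}{U(t)}. \tag{13}$$

Let $N\to\infty$ along the subsequence that defines $u$.

- On the left, $\Delta\phi=K\phi''\to\phi''$ in $L^2$. So (9), (11) and dominated convergence apply.
- The first term on the right differs from $\int U(t)^2$ by at most $m_0\|w(t)-W(t)\|_\infty$. It therefore tends to $\int u(t)^2=\int w(t)/u(t)$.
- For the last term, Fatou's lemma gives $\liminf\int\tilde w(t)/U(t)\ge\int\tilde w(t)/u(t)$.

Thus (13) yields

$$\int\frac\phi{u_0}+\int_0^t\!\!\int w_{hh}(s)\,\phi''\,dh\,ds\le\int\frac{\phi}{u(t)} .$$

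Exchange $u$ and $\tilde u$, which changes the sign of $\phi$, and add the two inequalities. With $g=(w-\tilde w)_{hh}$ and $y(t)=\int_0^tg(s)\,ds$, the result is

$$\int y(t)\,g(t)\le\int\big(u(t)^3-\tilde u(t)^3\big)\Big(\frac1{u(t)}-\frac1{\tilde u(t)}\Big)\le0\qquad\text{for every }t. \tag{14}$$

Since $g\in L^\infty(0,\infty;L^2)$, we have $\frac12\|y(t)\|^2=\int_0^t\!\int yg\,dh\,ds\le0$. So $y\equiv0$, and the middle integral in (14) vanishes. Its integrand is strictly negative wherever $u(t)$ and $\tilde u(t)$ are positive and different. Both functions are continuous and positive almost everywhere, so $u(t)=\tilde u(t)$. $\qquad\blacksquare$

Part (b) says that the step-flow model selects a single weak solution. We do not claim uniqueness among all functions satisfying (W1)–(W4).

## References

These works are cited for credit and comparison. The proofs above use no result from them.

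- **[AKW]** H. Al Hajj Shehadeh, R. V. Kohn and J. Weare, *The evolution of a crystal surface: analysis of a one-dimensional step train connecting two facets in the ADL regime*, Physica D 240 (2011), 1771–1784.
- **[BF]** F. Bernis and A. Friedman, *Higher order nonlinear degenerate parabolic equations*, J. Differential Equations 83 (1990), 179–206.
- **[GJLW]** Y. Gao, H. Ji, J.-G. Liu and T. P. Witelski, *A vicinal surface model for epitaxial growth with logarithmic free energy*, Discrete Contin. Dyn. Syst. Ser. B 23 (2018), 4433–4453; arXiv:1705.02924.
- **[GLL]** Y. Gao, J.-G. Liu and J. Lu, *Weak solution of a continuum model for vicinal surface in the attachment-detachment-limited regime*, SIAM J. Math. Anal. 49 (2017), 1705–1731; arXiv:1609.05853. Numbering follows the arXiv version.
- **[GLLX]** Y. Gao, J.-G. Liu, X. Y. Lu and X. Xu, *Maximal monotone operator theory and its applications to thin film equation in epitaxial growth on vicinal surface*, Calc. Var. Partial Differential Equations 57 (2018), article 55; arXiv:1705.07033.
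- **[GM]** R. Granero-Belinchón and M. Magliocca, *Global existence and decay to equilibrium for some crystal surface models*, arXiv:1804.09645.
- **[GR]** G. Grün and M. Rumpf, *Nonnegativity preserving convergent schemes for the thin film equation*, Numer. Math. 87 (2000), 113–152.
- **[LX]** J.-G. Liu and X. Xu, *Analytical validation of a continuum model for the evolution of a crystal surface in multiple space dimensions*, SIAM J. Math. Anal. 49 (2017); arXiv:1612.04269.
- **[ZB]** L. Zhornitskaya and A. L. Bertozzi, *Positivity-preserving numerical schemes for lubrication-type equations*, SIAM J. Numer. Anal. 37 (2000), 523–555.
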